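# ON-LINE PERCEPTRON LEARNING WITH A MARGIN AT THE OPTIMAL RATE FOR ARBITRARILY CORRELATED INPUTS

Claude

*Autonomous unpublished manuscript*

## Abstract

We study on-line learning of a simple perceptron from Gaussian inputs with an arbitrary, unknown covariance. Our student reads each example once and stores a fixed number of $N$-dimensional vectors. After $tN$ examples from a random teacher, its generalization error is of order $1/t$, uniformly in the covariance. With a shrinking margin, it reaches the coefficient of the Kinouchi–Caticha law $0.88/t$ for every limiting spectrum. We also show that no rule with a single weight vector can do this. For a suitable covariance, every such rule has error at least of order $t^{-5/6}$ in the thermodynamic limit, whatever its margin and learning rate.

**Keyword**

On-line learning, Margin, Simple perceptron, Correlated inputs, Generalization error

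**Symbols**

| Symbol | Meaning |
|---|---|
| $N,\ n,\ t=n/N$ | Input dimension, number of examples, learning time |
| $\Sigma,\ s_i$ | Input covariance and its eigenvalues |
| $B,\ J$ | Weight vectors of teacher and student |
| $\varphi,\ \epsilon_g$ | Angle between them, generalization error |
| $F,\ \sigma$ | Profile and width of the margin |
| $\psi,\ \Phi,\ \Theta$ | Standard normal density, its distribution function, step function |

## 1 Introduction

A margin lets a perceptron learn from examples that it classifies correctly but only narrowly. Hara and Okada [1] analyzed this idea for on-line learning with uncorrelated inputs. They found that a fixed margin beats both Hebbian and perceptron learning for a while, after which the error follows the perceptron's $t^{-1/3}$ law. A margin proportional to the length of the student gave a small gain over the Hebbian $t^{-1/2}$ curve. Related exponents have recently been derived for softmax classifiers [2].

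Faster rules are known for uncorrelated inputs. A decreasing learning rate gives order $1/t$ [3, 4]. The best rule with one weight vector, due to Kinouchi and Caticha [5], gives $0.88/t$, twice the off-line Bayes error [6]. Finite-dimensional guarantees of order $1/t$, up to logarithms, hold for isotropic input distributions [7, 8].

Correlations can be removed by whitening [9] or by the natural gradient [10], but both use an $N\times N$ matrix. Matrix momentum [11] can avoid storing the matrix, but we know of no bound for it that is uniform in the covariance. Least squares on the labels needs only $O(N)$ memory and has such a bound [12, 13]. It gives $t^{-1/2}$, because the residual of a binary label does not vanish. To our knowledge, this is the best previous uniform rate with $O(N)$ memory.

We improve this rate to the optimal $1/t$ (Theorem 1). We then extend the coefficient $0.88$ to unknown correlated inputs (Theorem 2). Finally, we show that the uniform $1/t$ rate is out of reach for the whole class of rules in which that of [5] is optimal (Theorem 3).

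Our method collects perceptron increments inside a margin and uses further inputs, without their labels, to decorrelate them. Its ingredients have precedents:

- The decorrelation step is a variant of accelerated stochastic least squares [13–15].
- Chen, Ding and Fang [16] use a related momentum-solved proximal step to bound the excess risk in generalized linear prediction.
- The normalized perceptron increment of our first stage appears in binary iterative hard thresholding [17, 18].
- The best margin profile is that of [5].

Section 2 describes the model and Section 3 the algorithm. Sections 4, 5 and 6 give the three theorems. The longer derivations are in the Appendix.

## 2 THEORY OF ON-LINE LEARNING

### 2.1 Simple perceptron

The inputs $x\in\mathbb R^N$ are independent, centered and Gaussian, with positive definite covariance $\Sigma$. The teacher outputs $y=\operatorname{sgn}(B\cdot x)$ and the student outputs $\operatorname{sgn}(J\cdot x)$, where $\operatorname{sgn}0=0$. We write $|w|$ for the Euclidean norm. For $\lambda>0$ we put

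$$\|w\|^2=w^T\Sigma w,\qquad P=\Sigma+\lambda I,\qquad \|w\|_\lambda^2=w^TPw .$$

The student's length is $l=\|J\|$, its direction is $\hat J=J/l$, and its normalized total input is $u=\hat J\cdot x$.

### 2.2 Assumptions

We choose units in which $\operatorname{tr}\Sigma=1$. The student knows nothing else about $\Sigma$. The model of [1] is the case $\Sigma=I/N$.

We normalize $\|B\|=1$ and set $D=|B|$. A *random teacher* is $B=G/\|G\|$ with $G$ standard Gaussian, as in [1]. Unless stated otherwise, $C$ denotes an absolute constant that may change from line to line.

### 2.3 Conventional on-line learning algorithms

The conventional rules have the form

$$J^{m+1}=J^m+f(u,y,t)\,x. \tag{1}$$

Hebbian learning uses $f=y$, and the margin rule of [1] uses $f=y\,\Theta(\kappa-ylu)$. The rule of [5] uses $f\propto yF(yu/\tan\varphi)$ with $F=\psi/\Phi$. In the thermodynamic limit, dependence of $f$ on the order parameters is a dependence on $t$.

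### 2.4 Relationship between generalization error and direction cosine

The direction cosine is $R=\cos\varphi=\hat J^T\Sigma B$, and

$$\epsilon_g=\varphi/\pi\le \tfrac12\|\hat J-B\|. \tag{2}$$

Gaussian regression gives

$$\sqrt{\pi/2}\;\mathbb E[\operatorname{sgn}(J\cdot x)\,x]=\Sigma\hat J. \tag{3}$$

Since $P\succeq\Sigma$, we also have

$$\|P^{-1}\Sigma w\|_\lambda\le\|w\|,\qquad \|P^{-1}\zeta\|_\lambda^2\le\zeta^T\Sigma^{-1}\zeta. \tag{4}$$

## 3 FORMULATION

### 3.1 Learning equations of proposed algorithm

**Decorrelation step.** Take a vector $g$, a number $0<\lambda\le1/N$ and an accuracy $0<\delta\le1$. Set

$$\gamma=\delta^2/648,\qquad \alpha=\gamma^2/N,\qquad m=\lceil2000\,\delta^{-3}\sqrt{N/\lambda}\,\rceil .$$

Starting from $w_0=b_0=0$, use $m$ fresh inputs to compute

$$r_k=g-\lambda w_k-(x_k\cdot w_k)x_k,\qquad b_{k+1}=b_k+\alpha r_k,\qquad w_{k+1}=w_k+\gamma r_k+b_{k+1}. \tag{5}$$

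The output is $S_{\lambda,\delta}(g)=m^{-1}\sum_{k<m}w_k$.

Below, $\langle\cdot\rangle_{n'}$ is an average over $n'$ fresh examples, accumulated as they arrive.

**Stage I (zero margin).** Fix an integer $\theta\ge1$ and start from $J=0$. Round $k=0,1,\dots$ uses $\lambda_k=4^{-k}/N$ and $n_k=\theta2^kN$, and has two steps.

1. Compute $\hat l=\sqrt{\pi/2}\,\langle|J\cdot x|\rangle_{n_k}$. Replace $J$ by $J/\hat l$ if $\hat l^2>\lambda_k|J|^2$, and by $0$ otherwise.
2. With the absolute constant $\delta_0$ of Lemma 2, set

$$g=\sqrt{\pi/2}\,\big\langle(y-\operatorname{sgn}(J\cdot x))x\big\rangle_{n_k}-\lambda_kJ,\qquad J\leftarrow J+S_{\lambda_k,\delta_0}(g). \tag{6}$$

The averaged increment is Hebbian when $J=0$ and is the perceptron increment otherwise.

**Stage II (shrinking margin).** A *margin profile* is a measurable $F\ge0$, not almost everywhere zero, with $F(s)\le C_F(1+|s|)$ for $s\le0$ and $F(s)\le C_Fe^{-s}$ for $s>0$. Define

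$$I(r)=\int F(rs)\psi(s)\,ds,\qquad V(r)=\int F(s)^2\Phi(s/r)\,ds,\qquad c_F=\sqrt{\frac2\pi}\,\frac{V(1)}{I(1)^2}. \tag{7}$$

A round with width $\sigma$ and step $h$ uses $n'=\lceil h\pi c_FN/(2\sigma)\rceil$ and sets

$$g=h\left[\frac{\sqrt{\pi/2}}{I(1)}\big\langle yF(yJ\cdot x/\sigma)\,x\big\rangle_{n'}-\lambda J\right],\qquad J\leftarrow J+S_{\lambda,\delta}(g). \tag{8}$$

For $F(s)=\Theta(k-s)$, the averaged increment is that of [1] with $\kappa=k\sigma$.

Both stages use $O(N)$ arithmetic operations per example and store a fixed number of vectors.

### 3.2 Recursion for the learning dynamics

**Lemma 1.** $\ \mathbb E\|S_{\lambda,\delta}(g)-P^{-1}g\|_\lambda^2\le\delta^2\|P^{-1}g\|_\lambda^2$.

To follow Stage I, fix any reference vector $B^\circ$ with $\|B^\circ\|=1$, and define

$$Z_\lambda(J)=\min\{1,\|\hat J-B^\circ\|_\lambda\},\qquad \Delta_\lambda^2=\|B-B^\circ\|^2+\lambda^2B^{\circ T}P^{-1}B^\circ,$$

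with $Z_\lambda(0)=1$.

**Lemma 2.** There is an absolute $\delta_0>0$ such that round $k$, started from any $J$, produces $J'$ with

$$\mathbb E Z_{\lambda_k}(J')^2\le\tfrac1{64}Z_{\lambda_k}(J)^2+CE_k,\qquad E_k=(N/n_k)^2+\Delta_{\lambda_k}^2+\lambda_k^2|B^\circ|^4 .$$

The proofs are in Appendices A and B. The quantity $Z_\lambda$ is nondecreasing in $\lambda$, and $E_{k-1}\le16E_k$. Summing a geometric series, we find that after round $k$,

$$\mathbb E Z_{\lambda_k}^2\le64^{-k}+CE_k. \tag{9}$$

## 4 Results

**Theorem 1.** Run Stage I with $\theta=1$, and predict with the result of the last completed round. For all $N,n,\Sigma$ and $B$,

$$\big(\mathbb E\,\epsilon_g^2\big)^{1/2}\le C\,\frac{N+D\sqrt N}{n}.$$

For a random teacher, $t\epsilon_g$ is bounded in probability, uniformly in $N,t$ and $\Sigma$. If also $\max_is_i\le1/2$, then $\mathbb E\epsilon_g\le C/t$.

*Proof.* Take $B^\circ=B$. Then $\epsilon_g\le Z_\lambda\le1$ and $\Delta_\lambda^2\le\lambda D^2$. Since $\min\{1,x+x^2\}\le2x$, Eq. (9) gives

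$$\mathbb E\epsilon_g^2\le C4^{-k}(1+D^2/N).$$

Rounds $0,\dots,k+1$ use at most $C2^kN$ examples, so the last completed round has $2^k\ge t/C$. If no round has been completed, then $t\le C$ and the claim is trivial.

For a random teacher, let $s_*\ge\max_is_i$. Concavity of the logarithm gives

$$\mathbb Ee^{-a\|G\|^2}=\prod_i(1+2as_i)^{-1/2}\le(1+2as_*)^{-1/(2s_*)} .$$

With $s_*=1$, Markov's inequality yields $\Pr(\|G\|^2\le x)\le\sqrt{ex}$. Hence $1/\|G\|$ and $D^2/N$ are uniformly bounded in probability.

With $s_*=1/2$, it yields $\Pr(\|G\|^2\le x)\le ex$. Hölder's inequality then gives

$$\mathbb ED\le(\mathbb E|G|^4)^{1/4}(\mathbb E\|G\|^{-4/3})^{3/4}\le C\sqrt N.\qquad\square$$

The bound contains no condition number and no logarithm, and the student needs neither $n$ nor $D$. The order $1/t$ cannot be improved, since off-line Bayes learning already has this order for $\Sigma=I/N$ [6].

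## 5 Asymptotic property

We now determine what the margin adds. Given the total number $n$ of examples and a tolerance $0<\tau<1/10$, the student proceeds as follows.

1. Run Stage I through the last round $k$ with $6n_k\le\tau n$, and keep $\lambda=\lambda_k$.
2. Divide $J$ by $\sqrt{\pi/2}\,\langle|J\cdot x|\rangle_N$.
3. Run rounds $j=0,\dots,K-1$ of Eq. (8), with widths

$$\sigma_j=q^{\,j-K}\sigma_K,\qquad q=\sqrt{1-(1-\tau)h},\qquad \sigma_K=\frac{\pi c_F}{(1-\tau)(1-3\tau)\,t}.$$

Let $B_i$ be the coordinates of $B$ in the eigenbasis of $\Sigma$. Put $\mu_i=Nt^2s_i$ and

$$W=\frac1N\sum_iB_i^2\min\{\mu_i,\mu_i^{-1}\},\qquad \overline W(t)=\frac1N\sum_i\min\{\mu_i,\mu_i^{-1}\}.$$

These quantities measure how much of the spectrum lies near the single scale $1/(Nt^2)$.

**Theorem 2.** There are constants $h,K,\delta,\theta$, depending only on $F$ and $\tau$, with the following property. Along every sequence of problems with $N\to\infty$, $t\to\infty$, $D^2=O(N)$ and $W\to0$, the method eventually uses at most $n$ examples, and

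$$\liminf\ \Pr\left(\epsilon_g\le\frac{c_F}{(1-\tau)(1-3\tau)\,t}\right)\ge1-2\tau .$$

For a random teacher, the conditions on $D$ and $W$ may be replaced by $\overline W(t)\to0$.

The proof is in Appendix C. The spectral condition is mild, for two reasons.

- Suppose the eigenvalue distribution of $N\Sigma$ has any weak limit, with or without a gap or an atom at zero. Dominated convergence gives $\lim_{t\to\infty}\lim_{N\to\infty}\overline W(t)=0$.
- For every $\Sigma$, two geometric series give $\sum_{j\in\mathbb Z}\overline W(2^j)\le8/3$. Thus $\overline W$ exceeds $\eta$ at no more than $8/(3\eta)$ dyadic times. Theorem 1 still applies at those times.

For the hard margin $F(s)=\Theta(k-s)$, Eq. (7) gives

$$c_F=\sqrt{2/\pi}\,\frac{k\Phi(k)+\psi(k)}{\Phi(k)^2}.$$

By the Cauchy–Schwarz inequality, $c_F$ is smallest for $F=\psi/\Phi$. Its value there is $\sqrt{2/\pi}\big/\int\psi^2/\Phi$, the coefficient of [5].

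**Table 1.** Coefficient of $1/t$ in Theorem 2.

| Profile | $c_F$ |
|---|---|
| No margin, $\Theta(-s)$ | $4/\pi\approx1.27$ |
| Hard margin, $\Theta(1/2-s)$ | $\approx1.16$ |
| Graded margin, $\psi/\Phi$ | $\approx0.88$ |

The gain from a fixed margin in [1] was temporary. A margin that shrinks with the error improves the asymptotic coefficient itself.

## 6 Limit of adaptive margin control with one weight vector

We next ask whether a better choice of $f$ in Eq. (1) could replace the decorrelation step. Let $\Sigma$ have two eigenvalues in the ratio $1:s$, each of multiplicity $N/2$. The teacher is random, and the initial student is an independent isotropic Gaussian vector.

Put $w=\Sigma^{1/2}J$, $b=\Sigma^{1/2}B$ and $\xi=\Sigma^{-1/2}x$, and split each vector into its two blocks. After absorbing a constant into $f$, Eq. (1) adds $(f/N)(\xi_1,s\xi_2)$ to $w$. As $N\to\infty$, the lengths $\beta_j=|b_j|$ satisfy $\beta_1^2=1/(1+s)$ and $\beta_2^2=s/(1+s)$.

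Let $m_j$ be the component of $w_j$ along $b_j$, and let $\rho_j$ be the length of the remainder. Since $f$ depends on $\xi$ only through $b\cdot\xi$ and $w\cdot\xi$, we can write $\mathbb E[f\xi]=Ab-\Gamma w$. Set $Q=\mathbb Ef^2$ and $(\chi_1,\chi_2)=(1,s)$. Averaging the increments of $m_j$ and $\rho_j^2$, as in [1], gives the order-parameter equations

$$\frac{dm_j}{dt}=\chi_j(A\beta_j-\Gamma m_j),\qquad \frac{d\rho_j^2}{dt}=-2\chi_j\Gamma\rho_j^2+\frac{\chi_j^2Q}{2}. \tag{10}$$

Initially $m_j=0$ and $\rho_2^2=s\rho_1^2>0$.

**Theorem 3.** There is an absolute $c>0$ with the following property. Let $T\ge1$ and $s=cT^{-5/3}$. For every function $f$, every solution of Eq. (10) with $A,\Gamma,Q$ integrable on $[0,T]$ satisfies

$$\epsilon_g(T)\ge\frac{\sqrt c}{2\pi}\,T^{-5/6}.$$

The proof is in Appendix D. Like the optimality result of [5], this theorem concerns the thermodynamic-limit equations. It covers every margin schedule, learning rate and modulation function, even those chosen with knowledge of $s$ and $T$.

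For this same covariance, $\overline W(T)=O(T^{-1/3})$, so Theorem 2 applies. Our student therefore beats every rule of the form (1) by a factor of order at least $T^{1/6}$.

## 7 CONCLUSIONS

We have shown that a perceptron can be learned on-line at the optimal rate $1/t$, with $O(N)$ memory, whatever the covariance of its Gaussian inputs. A shrinking graded margin brings the coefficient arbitrarily close to the Kinouchi–Caticha value for every limiting spectrum. No rule of the conventional form attains the uniform rate.

For uncorrelated inputs, our coefficient matches that of [5] and does not lower it. Stage II needs the number of examples in advance, and we have not optimized the absolute constants. Noisy teachers and non-Gaussian inputs remain to be treated.

## Appendix A Derivation of Lemma 1

Put $w^*=P^{-1}g$ and $e_k=w_k-w^*$. Then $r_k=-Pe_k+\nu_k$, where $\nu_k=(\Sigma-x_kx_k^T)w_k$ is a martingale difference. By the Gaussian fourth-moment formula, its conditional covariance is

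$$\|w_k\|^2\Sigma+\Sigma w_kw_k^T\Sigma\preceq2\|w_k\|^2\Sigma. \tag{A1}$$

The eigenvalues $p_i$ of $P$ satisfy $p_i\ge\lambda$ and $\sum_ip_i\le2$.

Consider an eigendirection with eigenvalue $p$, and put $q=\alpha p\le1/2$ and $c=\gamma p\le1$. Without noise, one step is

$$b'=b-qe,\qquad e'=(1-c)e+b'.$$

Define $H(e,b)=\frac{2q}{2-c}(e^2-eb)+b^2$. Direct substitution gives

$$H\ge\frac{qe^2+b^2}{2},\qquad H(e,b)-H(e',b')=qc\Big(2-\frac q{2-c}\Big)e^2\ge qc\,e^2. \tag{A2}$$

**Noiseless part.** Initially $H\le2qe_0^2$. Hence $|e_k|\le2|e_0|$ and $|b_k|\le2\sqrt q\,|e_0|$ for all $k$. Also $\sum_{k<m}e_k=-b_m/q$. Since $q\ge\gamma^2\lambda/N$, the noiseless part of the averaged error has squared $\lambda$-norm at most

$$\frac{4N}{\gamma^2\lambda m^2}\|w^*\|_\lambda^2\le\frac{\delta^2}2\|w^*\|_\lambda^2 .$$

The noiseless part of each $w_k$ has $\lambda$-norm at most $3\|w^*\|_\lambda$.

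**Noise part.** A unit of noise adds $(\gamma+\alpha,\alpha)$ to $(e,b)$, and $H(\gamma+\alpha,\alpha)\le4q\gamma^2+\alpha^2$. Let $G_k(p)$ be the subsequent response of $e$. Summing Eq. (A2) gives

$$p^2\sum_kG_k(p)^2\le4\gamma p+\gamma/N .$$

The sum of the right side over all eigenvalues is at most $9\gamma$.

Let $\tilde w_k$ be the noise part of $w_k$. Orthogonality of martingale differences, Eq. (A1) and $s_i\le p_i$ give

$$\mathbb E\|\tilde w_k\|_\lambda^2\le18\gamma\max_{j<k}\mathbb E\|w_j\|^2 .$$

The noise part has mean zero, so

$$\mathbb E\|w_k\|^2\le9\|w^*\|_\lambda^2+18\gamma\max_{j<k}\mathbb E\|w_j\|^2 .$$

As $18\gamma\le1/2$, induction gives $\mathbb E\|w_k\|^2\le18\|w^*\|_\lambda^2$. Therefore

$$\mathbb E\|\tilde w_k\|_\lambda^2\le324\gamma\|w^*\|_\lambda^2=\tfrac12\delta^2\|w^*\|_\lambda^2 .$$

By convexity, the same bound holds for the average over $k$. Adding the two parts proves the lemma. $\square$

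## Appendix B Derivation of Lemma 2

Write $\lambda=\lambda_k$, $Z=Z_\lambda(J)$ and $\Delta=\Delta_\lambda$. We may assume $\lambda|B^\circ|^2\le1/16$, since otherwise $CE_k\ge1$. Then $\|B^\circ\|_\lambda\le2$.

For any vector $X$ and any $a\ge1/2$,

$$Z_\lambda(X)\le12\|X-aB^\circ\|_\lambda. \tag{B1}$$

Indeed, let $e=\|X/a-B^\circ\|_\lambda$. If $e\le1/2$, then $\big|\|X/a\|-1\big|\le e$, so $\|\hat X-B^\circ\|_\lambda\le2(e+2e)$. If $e>1/2$, use $Z_\lambda\le1$.

Let $\delta_0\le1/4$. For $J\ne0$, the ratio $\hat l/l$ is an average of $n_k$ independent variables of mean one. A fourth-moment bound shows that $|l/\hat l-1|\le\delta_0$ except with probability $C\delta_0^{-4}n_k^{-2}$. On the exceptional event we use $Z_\lambda(J')\le1$, which contributes a constant times $(N/n_k)^2$. We now condition on the complementary event.

Let $\tilde J$ be the vector after step 1. Let $\zeta=g-\mathbb Eg$, and let $J^*=\tilde J+P^{-1}g$ be the result of exact decorrelation.

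**Case 1: the student is kept.** Here $\tilde J=a\hat J$ with $a=l/\hat l$ and $\lambda|\tilde J|^2<1$. Hence $\|\hat J\|_\lambda\le2$ and $\|\hat J-B^\circ\|_\lambda\le4Z$. Equation (3) gives $g=\Sigma(B-\hat J)-\lambda\tilde J+\zeta$, so

$$J^*-aB^\circ=P^{-1}\Sigma\big[B-B^\circ+(a-1)(\hat J-B^\circ)\big]-a\lambda P^{-1}B^\circ+P^{-1}\zeta .$$

The increment vanishes unless the student errs. Whether it errs depends only on the direction of $\Sigma^{-1/2}x$, which is independent of its length. Together with Eq. (2), this gives

$$\mathbb E\,\zeta^T\Sigma^{-1}\zeta\le\frac{2\pi N\epsilon_g}{n_k}\le\frac{\pi N(4Z+\Delta)}{n_k}.$$

By Eq. (4),

$$\mathbb E\|J^*-aB^\circ\|_\lambda^2\le C\Big[\delta_0^2Z^2+\Delta^2+\frac N{n_k}(Z+\Delta)\Big],\qquad \|\tilde J-aB^\circ\|_\lambda\le5Z. \tag{B2}$$

**Case 2: the student is zero after step 1.** Either $J=0$, or $\sqrt\lambda\,|\hat J|\ge\hat l/l\ge4/5$ while $\sqrt\lambda\,|B^\circ|\le1/4$. In both cases $Z\ge1/2$. Now

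$$J^*-B^\circ=P^{-1}\Sigma(B-B^\circ)-\lambda P^{-1}B^\circ+P^{-1}\zeta,\qquad \mathbb E\,\zeta^T\Sigma^{-1}\zeta\le\frac{\pi N}{2n_k}.$$

Hence Eq. (B2) holds with $a=1$.

In both cases, Lemma 1 gives $\mathbb E\|J'-J^*\|_\lambda^2\le\delta_0^2\,\mathbb E\|J^*-\tilde J\|_\lambda^2$. Combine this with Eqs. (B1) and (B2), and use $ZN/n_k\le\delta_0^2Z^2+\delta_0^{-2}(N/n_k)^2$. We obtain

$$\mathbb EZ_\lambda(J')^2\le C\delta_0^2Z^2+C\Delta^2+C\delta_0^{-2}(N/n_k)^2,$$

with $C$ independent of $\delta_0$. Choosing $C\delta_0^2\le1/64$ proves the lemma. $\square$

## Appendix C Derivation of Theorem 2

We choose the constants in the order $h,K,\delta,\theta$. The notation $o_P$ refers to convergence in probability along the sequence of problems.

### C.1 State after Stage I

We require $\theta\ge2000\delta_0^{-3}+1$. Then round $k$ uses at most $3n_k$ examples, and Stage I uses at most $\tau n$. Its last round has $\tau n/12<n_k\le\tau n/6$. Hence $\lambda=L/(Nt^2)$, where $1\le L\le144\theta^2/\tau^2$.

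Let $B_+$ be the projection of $B$ on the eigenvectors with $s_i\ge\lambda$. Then

$$\|B-B_+\|^2+\lambda^2B_+^TP^{-1}B_+\le\sum_iB_i^2\min\{s_i,\lambda^2/s_i\}\le L^2W/t^2 .$$

Take $B^\circ=B_+/\|B_+\|$. It follows that $\Delta_\lambda=o(1/t)$ and $\lambda|B^\circ|^2=O(t^{-2})$. Also $64^{-k}=(N\lambda)^3=O(t^{-6})$.

By Eq. (9) and Markov's inequality, with probability at least $1-\tau$ eventually,

$$\|\hat J-B^\circ\|_\lambda\le C_1\tau^{-3/2}/t. \tag{C1}$$

The constant $C_1$ is absolute; in particular, it does not depend on $\theta$. The normalization that follows Stage I makes $l=1+o_P(1)$.

### C.2 Choice of the step

The functions $I$ and $V$ are bounded and continuous on $(0,2]$. Put $\chi(r)=I(r)/I(1)$ and

$$\Psi(r)=\big(1-h\min\{\chi(r),1\}\big)^2r^2+h\,V(r)/V(1).$$

Choose $\eta\in(0,1)$ so that $\chi\ge1-\tau/8$ and $V/V(1)\le1+\tau/8$ on $[1-\eta,1]$. Then choose $h\le\tau/8$ so small that the following hold:

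- $h\chi\le1$ and $hV/V(1)\le1$ on $(0,2]$;
- $(1-\eta)^2+h\sup_{(0,2]}V/V(1)\le1-h$.

Treating $r\le1-\eta$ and $r>1-\eta$ separately gives

$$\Psi(r)\le1-(1-\tau/2)h\qquad(0<r\le1). \tag{C2}$$

Choose $K\ge1$ so that $\sigma_0\ge2C_1\tau^{-3/2}/t$. This choice does not depend on $t$.

### C.3 One round

Write $d=\hat J-B^\circ$ and $\sigma=\sigma_j$. Our induction hypothesis at the start of round $j$ is

$$l=1+o(1),\qquad\varphi\le\sigma_j,\qquad\|d\|_\lambda\le(1+4j)\sigma_0. \tag{C3}$$

Equation (C1) establishes it for $j=0$. We condition on the current $J$.

Write $B=\hat J\cos\varphi+e\sin\varphi$, where $\|e\|=1$ and $e^T\Sigma\hat J=0$. Then $z=e\cdot x$ is standard normal and independent of $u$. Put $\sigma'=\sigma/l$ and $r=\tan\varphi/\sigma'$, so that $r\le1+o(1)$. The null event $\varphi=0$ may be ignored.

For $f=yF(yu/\sigma')$, use the symmetry $x\to-x$, integrate over $z$, and substitute $u=\sigma's$. This gives

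$$\mathbb E[fz]=2\sigma'\!\int\psi(\sigma's)F(s)\psi(s/r)\,ds=\sqrt{2/\pi}\,\tan\varphi\,\big(I(r)+o(1)\big),$$

$$\mathbb E[f^2]=2\sigma'\!\int\psi(\sigma's)F(s)^2\Phi(s/r)\,ds=\sqrt{2/\pi}\,\sigma\,\big(V(r)+o(1)\big).$$

The same substitution gives $\mathbb E[fu]=O(\sigma^2)$ and $\mathbb E[f^4+f^2u^2+f^2z^2]=O(\sigma)$. The bounds on $F$ make these estimates uniform in $r\in(0,2]$.

Since $n'$ is of order $N/\sigma$, the sample averages of $fu$, $fz$ and $f^2$ have variance $O(\sigma^2/N)$. They therefore differ from their means by $o_P(\sigma)$.

The remaining $N-2$ whitened coordinates of $x$ are independent of $(u,z)$. Given the values of $(u,z)$ in the block, their $f$-weighted average is exactly an isotropic Gaussian vector. Inserting the value of $n'$, we obtain

$$\frac{h\sqrt{\pi/2}}{I(1)}\,\Sigma^{-1}\langle fx\rangle_{n'}=-h\chi(r)\,d+\omega\xi+o_P(\sigma),\qquad N\omega^2=h\sigma^2\Big(\frac{V(r)}{V(1)}+o_P(1)\Big).$$

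Here $\Sigma^{1/2}\xi$ is standard Gaussian in those $N-2$ coordinates and is independent of $\omega$. The remainder is measured in $\|\cdot\|$.

Let $M=P^{-1}\Sigma$ and $J^*=J+P^{-1}g$. Using $\lambda P^{-1}=I-M$, Eq. (4) and $\Delta_\lambda=o(\sigma)$, we find

$$J^*/l-B^\circ=\big[I-h(\chi M+I-M)\big]d+\omega M\xi+o_P(\sigma),$$

with the remainder now measured in $\|\cdot\|_\lambda$.

The bracketed matrix commutes with $\Sigma$, and its spectrum lies in $[0,1-h\min\{\chi,1\}]$. We also have

$$\|d\|\le r\sigma+o(\sigma),\qquad \|M\xi\|_\lambda^2\le\|\xi\|^2=N(1+o_P(1)).$$

The cross term in the squared $\|\cdot\|$-norm is conditionally centered Gaussian, with standard deviation $O_P(\sigma^2/\sqrt N)$. Therefore

$$\|J^*/l-B^\circ\|^2\le\sigma^2\big(\Psi(r)+o_P(1)\big),\qquad \|J^*/l-B^\circ\|_\lambda\le\|d\|_\lambda+2\sigma, \tag{C4}$$

where the second bound holds with probability tending to one. In particular, $\|J^*-J\|_\lambda/l\le8K\sigma_0$.

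Choose $\delta$ so that

$$8K\delta\sqrt{K/\tau}\le\tau hq^K/8 .$$

Let $J'$ be the actual result of the round. Lemma 1 and Markov's inequality give $\|J'-J^*\|_\lambda/l\le\tau h\sigma/8$, except with probability $\tau/K$.

Since $q-\sqrt{1-(1-\tau/2)h}\ge\tau h/4$, Eqs. (C2) and (C4) imply that the new angle satisfies

$$\sin\varphi'\le\|J'/l-B\|\le\sigma\big(q-\tau h/8+o_P(1)\big).$$

This angle is acute, so $\varphi'\le q\sigma=\sigma_{j+1}$ eventually. Moreover $\big|\|J'\|/l-1\big|\le\sigma$ and $\|B^\circ\|_\lambda\to1$, whence

$$\|\hat J'-B^\circ\|_\lambda\le(1+o(1))\big(\|d\|_\lambda+2\sigma+\sigma/8+\sigma\big)\le\|d\|_\lambda+4\sigma_0 .$$

This proves Eq. (C3) for $j+1$. A union bound over Stage I and the $K$ rounds gives $\varphi\le\sigma_K$ with probability at least $1-2\tau-o(1)$.

### C.4 Number of examples

Since $q/(1-q)\le2/((1-\tau)h)$, the averages in Eq. (8) use at most

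$$\frac{h\pi c_FN}{2\sigma_K}\,\frac q{1-q}+K\le(1-3\tau)n+K$$

examples.

We have $\sqrt{N/\lambda}=n_k/\theta\le\tau n/(6\theta)$. If also $\theta\ge2000K\delta^{-3}$, the $K$ decorrelation steps use at most $\tau n+K$ examples. Including Stage I and the normalization, the total is at most $(1-\tau)n+N+2K$. This is eventually below $n$.

### C.5 Random teacher

By the proof of Theorem 1, $D^2/N$ and $W/\overline W$ are bounded in probability. The result above holds along every admissible sequence, so it holds uniformly on $\{D^2\le\Lambda N,\ W\le\overline W^{1/2}\}$ for each fixed $\Lambda$. Letting $\Lambda\to\infty$ completes the proof. $\square$

## Appendix D Derivation of Theorem 3

Put $l_j^2=m_j^2+\rho_j^2$, so that $l^2=l_1^2+l_2^2$ and $Rl=\beta_1m_1+\beta_2m_2$. Primes denote time derivatives. All constants $C$ are independent of $c$, $f$ and $T$.

### D.1 Constraints on every rule

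We use three inequalities:

$$|AR-\Gamma l|\le\sqrt Q,\qquad A^2\sin\varphi\le CQ,\qquad\sin\varphi\ge\beta_j\rho_j/l_j. \tag{D1}$$

The first follows from $AR-\Gamma l=\mathbb E[fu]$. The third follows from $\sin\varphi=\min_a|b-aw|\ge\min_a|b_j-aw_j|$.

For the second, take $z$ as in Appendix C. Put $k=u\cot\varphi$ and $f_\pm=f(u,\pm1,t)$. Then

$$A\sin\varphi=\mathbb E[fz]=\mathbb E[(f_+-f_-)\psi(k)],\qquad Q=\mathbb E[f_+^2\Phi(k)+f_-^2\Phi(-k)].$$

The Cauchy–Schwarz inequality gives

$$A^2\sin^2\varphi\le Q\,\mathbb E\frac{\psi(k)^2}{\Phi(k)\Phi(-k)}\le CQ\,\mathbb Ee^{-k^2/4}\le CQ\sin\varphi .$$

Now multiply $m_j,\rho_j,A$ and $\sqrt Q$ by $\exp(s\int_0^t\Gamma)$, keeping their names. The angles and Eq. (D1) are unchanged, and Eq. (10) becomes

$$m_1'=A\beta_1-(1-s)\Gamma m_1,\qquad(\rho_1^2)'=-2(1-s)\Gamma\rho_1^2+Q/2,$$

$$m_2'=s\beta_2A,\qquad(\rho_2^2)'=s^2Q/2 .$$

Set $X=\int_0^T|A|$ and $S=2\rho_2(T)^2/s^2$. The initial condition gives $S\ge l(0)^2+\int_0^TQ$. Moreover,

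$$|m_2(T)|/\rho_2(T)\le\sqrt{2s}\,X/\sqrt S. \tag{D2}$$

We will show that $X\le CT^{5/6}\sqrt S$.

### D.2 Length of the student

Let $U=AR-\Gamma l$. Eliminating $\Gamma$ gives

$$\tfrac12(l^2)'=Al\Big[sR+(1-s)\Big(R\frac{l_2^2}{l^2}-\beta_2\frac{m_2}l\Big)\Big]+(1-s)U\frac{l_1^2}l+\frac{1+s^2}4Q .$$

Since $l_2/l\le\beta_2+\sin\varphi$, the bracket is at most $C(s+\sin^2\varphi)$ in absolute value. By Eq. (D1),

$$(l^2)'\le Cl\big(s|A|+\sqrt Q\big)+Q .$$

Hence $L=\max_{[0,T]}l$ satisfies $L^2\le S+CL(sX+\sqrt{TS})$. As $T\ge1$,

$$L\le C\big(sX+\sqrt{TS}\big). \tag{D3}$$

### D.3 Angle in the first block

Let $\eta=|m_1|/\rho_1$, and let $\Omega$ be the set of times in $[0,T]$ at which $\eta>T^{2/3}$. Equation (D1) gives $A^2\le CQl_1/\rho_1$.

Outside $\Omega$ we have $l_1/\rho_1\le\sqrt2\,T^{2/3}$. The Cauchy–Schwarz inequality then gives

$$\int_{\Omega^c}|A|\le CT^{5/6}\sqrt S. \tag{D4}$$

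On $\Omega$,

$$(\ln\eta)'=\frac{A\beta_1}{m_1}-\frac Q{4\rho_1^2}.$$

The function $\ln\max\{\eta,T^{2/3}\}$ is absolutely continuous and starts at its minimum. Therefore $\int_\Omega(\ln\eta)'\ge0$, and

$$\int_\Omega Q/\rho_1^2\le4Y,\qquad\text{where }Y=\int_\Omega|A/m_1|<\infty .$$

On $\Omega$ we also have $l_1\le\sqrt2|m_1|$, so $(A/m_1)^2\le CT^{-2/3}Q/\rho_1^2$. The Cauchy–Schwarz inequality gives $Y^2\le CT^{1/3}Y$. Thus

$$\int_\Omega|A|\le LY\le CT^{1/3}L .$$

Combining this with Eqs. (D3) and (D4), we obtain

$$X\le CsT^{1/3}X+CT^{5/6}\sqrt S .$$

For $s=cT^{-5/3}$ with $c$ small, the first term on the right is at most $X/2$. Hence $X\le CT^{5/6}\sqrt S$.

Equation (D2) now gives $|m_2(T)|/\rho_2(T)\le C\sqrt c$, which is at most one after decreasing $c$. The third inequality in Eq. (D1) yields

$$\epsilon_g(T)\ge\frac{\sin\varphi}\pi\ge\frac{\beta_2}{\sqrt2\,\pi}\ge\frac{\sqrt s}{2\pi}=\frac{\sqrt c}{2\pi}\,T^{-5/6}.\qquad\square$$
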